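\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{PB}{Poincar\'e--Bendixson theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zero}{\operatorname{Zero}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\Id}{\operatorname{Id}}

\title[Commuting vector fields on three manifolds]{A short proof of the Bonatti--Santiago theorem on commuting vector fields on three manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti and Santiago showed that two commuting $C^1$ vector fields $X,Y$ on a $3$-manifold have a common zero in any compact region where $X$ has non-zero Poincar\'e--Hopf index, provided the points at which they are collinear lie on a $C^1$ surface.

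We give a short, self-contained proof. It uses no invariant manifold theory and makes no case distinction on the derivative of the return map. Its main tools are the mean value inequality, the Poincar\'e--Bendixson theorem in the plane, and Hopf's argument on the chords of a simple arc.
\end{abstract}

\maketitle

\section{Introduction}

A vector field on a closed manifold of non-zero Euler characteristic must vanish somewhere. Must two commuting vector fields vanish at the same point? Lima \cite{Lima} proved that on surfaces they must. Related results for commuting diffeomorphisms of the sphere are due to Bonatti \cite{BoSphere}, Handel \cite{Handel}, and Franks, Handel and Parwani \cite{FHP}.

Closed $3$-manifolds have Euler characteristic zero, so in dimension three the question has to be localized. One considers instead the Poincar\'e--Hopf index $\ind(X,U)$ of a vector field $X$ in a compact region $U$. The following statement was raised as a problem in \cite{BoAn} and conjectured in \cite{BS}.

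\begin{conj}
Suppose that $X,Y$ are commuting $C^1$ vector fields on a $3$-manifold and that $U$ is a compact set, with no zero of $Y$ in $U$ and no zero of $X$ on $\partial U$. Then $\ind(X,U)=0$.
\end{conj}

Bonatti \cite{BoAn} proved this for analytic vector fields, and Hirsch \cite{Hirsch} extended his result to abelian Lie algebras of such fields. Alvarez, Bonatti and Santiago \cite{ABS} treated $C^3$ fields under additional assumptions on the dynamics of $Y$. The known $C^1$ result concerns the \emph{collinearity locus}
$$\col(X,Y,U)=\{p\in U:\ X(p)\text{ and }Y(p)\text{ are linearly dependent}\}.$$

\begin{maintheorem}[Bonatti--Santiago \cite{BS}]\label{main}
Suppose that $X,Y$ are commuting $C^1$ vector fields on a $3$-manifold $M$ and that $U\subset M$ is compact, with no zero of $Y$ in $U$ and no zero of $X$ on $\partial U$. If $\col(X,Y,U)$ lies in an embedded $C^1$ surface $S$ without boundary, then $\ind(X,U)=0$.
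\end{maintheorem}

In \cite{BS} the surface is also taken to be compact, which we do not need.

Our purpose is to give a simpler proof of Theorem~\ref{main}. Its framework comes from \cite{BS}: one reduces to a periodic orbit of $Y$, studies the first return map $P$ together with the normal component $N$ of $X$, and plays the turning of $N$ against the stable sets of $P$. Everything we take from that paper is proved again here. Three steps are done differently.
\begin{itemize}
\item An explicit homotopy shows that a non-zero index forces $N$ to turn. It replaces the formula for the index in terms of linking numbers.
\item We observe that $N$ can turn so fast only if it is much smaller than the displacement of $P$. This gives the key estimate on $P$ in a few lines. In \cite{BS} that estimate comes after a normalization of the periods, a treatment of the normally hyperbolic case by stable manifolds, and a proof that $P$ is tangent to the identity. None of these is needed here.
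\item The contradiction is reached inside a planar rectangle, by Hopf's chord argument \cite{Hopf}. It replaces the quotient cylinder, the $P$-invariant orbit of $N$ and the isotopies of curves used in \cite{BS}.
\end{itemize}

Section~\ref{s.idea} outlines the argument and Section~\ref{s.not} collects the classical facts it uses. Section~\ref{s.prep} contains the reduction to a periodic orbit, and Section~\ref{s.turn} shows that $N$ turns. Section~\ref{s.proof} completes the proof.

\section{Idea of the proof}\label{s.idea}

A counter example would give a periodic orbit of $Y$ made of zeros of $X$ and having non-zero index. On a transverse disc, with suitable coordinates $z=(x,y)$, one has $X=N+xY$ with $N$ tangent to the disc. The return map $P$ preserves $N$, and the line $\{y=0\}$ consists of zeros of $N$ and of fixed points of $P$. Commutation also gives $|x(P(z))-x(z)|=O(|N(z)|)$.

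Since the index is not zero, on one side of this line $N$ makes at least half a turn between $z$ and $P(z)$. A $C^1$ field whose derivative vanishes at the origin can do this only if $|N(z)|=o(|P(z)-z|)$. Therefore $P$ moves points almost vertically.

This confines the orbits of $N$ in both directions. They cannot go far sideways, because all the points of one $N$-orbit have the same limit under iteration of $P$ (or of $P^{-1}$). They cannot go far up or down, because the angle of $N$ tends to infinity as $y\to0$, whereas a simple arc crossing a horizontal strip turns by at most $\pi$. So an orbit of $N$ is trapped in a rectangle free of zeros, against the Poincar\'e--Bendixson theorem.

\section{Notations and classical facts}\label{s.not}

\subsection{The Poincar\'e--Hopf index}
The index $\ind(X,U)$ is defined for a continuous vector field $X$ on a compact set $U$ with no zero on $\partial U$. We use the following standard properties.
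\begin{enumerate}
\item[(I1)] It is invariant under homotopies that create no zero on $\partial U$, and it is $0$ if $X$ has no zero in $U$.
\item[(I2)] If the zeros of $X$ in $U$ lie in the interiors of disjoint compact sets $U_1,\dots,U_k\subset U$, it equals $\sum_j\ind(X,U_j)$. In particular, an isolated compact set $K$ of zeros has a well defined index $\ind(X,K)$.
\item[(I3)] It doubles when $X$ and $U$ are lifted to a double cover.
\end{enumerate}

\subsection{Commuting vector fields}
Write $Y_t$ for the local flow of $Y$. If $X$ and $Y$ commute then, whenever $Y_t(p)$ is defined,
\begin{equation}\label{e.comm}
DY_t(p)X(p)=X(Y_t(p)).
\end{equation}
The same identity holds for $X-cY$, $c\in\R$. Hence each set $\zero(X-cY)$ is a union of orbits of $Y$.

\subsection{Curves in the plane}
We identify $\R^2$ with $\C$. An \emph{argument} of a continuous map $f$ with values in $\C\setminus\{0\}$ is a continuous real function $\theta$ such that $f=|f|e^{i\theta}$. Arguments exist on convex domains.

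We need the following form of a classical theorem \cite[Chapter VII]{Hartman}.

\begin{PB}
A $C^1$ vector field without zeros on a simply connected open subset of the plane has no forward orbit contained in a compact subset. In particular, it has no periodic orbit.
\end{PB}

The next lemma is the argument by which Hopf \cite{Hopf} proved the Umlaufsatz.

\begin{lemm}\label{l.hopf}
Let $\sigma\colon[t_0,t_1]\to\C$ be an injective $C^1$ path with non-vanishing velocity, contained in the closed strip between the horizontal lines through its end points. Then the values at $t_0$ and $t_1$ of an argument of $\sigma'$ differ by at most $\pi$.
\end{lemm}

\begin{proof}
On the triangle $t_0\le s\le t\le t_1$, set $\psi(s,t)=(\sigma(t)-\sigma(s))/(t-s)$ for $s<t$, and $\psi(t,t)=\sigma'(t)$. This map is continuous and never zero, so it has an argument. Along the two sides $s=t_0$ and $t=t_1$, which together join $(t_0,t_0)$ to $(t_1,t_1)$, it stays in one closed half plane bounded by the real axis. Its argument therefore varies by at most $\pi$ between these two vertices.
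\end{proof}

\section{Prepared counter examples}\label{s.prep}

The material of this section is a lighter version of constructions in \cite[Sections 4 and 5]{BS}.

\subsection{Reduction to a periodic orbit}
Along a smooth open disc $\Sigma$ transverse to $Y$ we write
$$X=N+\mu Y,$$
where the \emph{normal component} $N$ is tangent to $\Sigma$. The vector field $N$ and the function $\mu$ are $C^1$, and $N$ vanishes exactly where $X$ and $Y$ are collinear.

\begin{defi}
A \emph{prepared counter example} consists of commuting $C^1$ vector fields $X,Y$ on an oriented $3$-manifold, a periodic orbit $\gamma$ of $Y$, and a smooth open disc $\Sigma$ transverse to $Y$, such that:
\begin{enumerate}
\item $\gamma$ is an isolated compact set of zeros of $X$, and $\ind(X,\gamma)\ne0$;
\item the closure of $\Sigma$ meets $\gamma$ in a single point, which belongs to $\Sigma$;
\item $\Sigma$ has $C^1$ coordinates $z=(x,y)$, centered at that point, in which $\mu=x$ and $\zero(N)$ is contained in $L=\{y=0\}$.
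\end{enumerate}
\end{defi}

\begin{lemm}\label{l.prep}
If Theorem~\ref{main} fails, a prepared counter example exists.
\end{lemm}

\begin{proof}
Assume the hypotheses of the theorem and $\ind(X,U)\neq0$. By (I3) we may pass to the orientation cover, and so suppose $M$ oriented. Choose $\delta>0$ such that $X-cY$ has no zero on $\partial U$ for $|c|\le\delta$, and put
$$K_c=\zero(X-cY)\cap U,\qquad K=\bigcup_{|c|\le\delta}K_c.$$
For $|c|\le\delta$ these are compact subsets of $S\cap\operatorname{int}U$. An orbit of $Y$ starting in $K_c$ consists of zeros of $X-cY$, so it never reaches $\partial U$ and stays in $K_c$. In particular $Y$ is tangent to $S$ at each point of $K$.

A disc transverse to $Y$ at a point of $K$ is thus also transverse to $S$ there. By compactness, there are finitely many smooth open discs $\Sigma_j\subset U$, transverse to $Y$ and to $S$, whose union meets every orbit in $K$. Let $L_j$ be the $C^1$ curve $\Sigma_j\cap S$, and let $\mu_j$ be the function $\mu$ of the disc $\Sigma_j$. By Sard's theorem for $C^1$ functions of one variable, some $c\in(-\delta,\delta)$ is a regular value of every $\mu_j|_{L_j}$. Then each set $K_c\cap\Sigma_j\subset L_j\cap\mu_j^{-1}(c)$ is discrete. Hence $K_c$ is a compact one-dimensional manifold, that is, a finite union of periodic orbits of $Y$. By (I1) and (I2), one of them, $\gamma$, has non-zero index for $X-cY$.

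Replace $X$ by $X-cY$. This subtracts $c$ from each $\mu_j$ and does not change the collinearity locus. Near a point where $\gamma$ meets some $\Sigma_j$, let $x=\mu_j$ and let $y$ be a $C^1$ submersion on $\Sigma_j$ with zero set $L_j$. Since $x$ has non-zero derivative along $L_j$ at this point, $(x,y)$ are coordinates on a small disc $\Sigma$ around it. Finally $\zero(N)\subset\Sigma\cap S=L$.
\end{proof}

From now on we fix a prepared counter example and look for a contradiction.

\subsection{The first return map}
Let $\tau$ be the first return time of $Y$ to $\Sigma$, and $P(z)=Y_{\tau(z)}(z)$ the first return map. Both are defined and $C^1$ near $0$, and $P$ is a local diffeomorphism fixing $0$. It preserves orientation because $M$ is oriented. By the chain rule,
\begin{equation}\label{e.chain}
DP(z)v=DY_{\tau(z)}(z)v+\bigl(D\tau(z)v\bigr)\,Y(P(z)),\qquad v\in T_z\Sigma .
\end{equation}

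\begin{lemm}\label{l.identities}
For $z$ near $0$,
$$DP(z)N(z)=N(P(z))\qquad\text{and}\qquad x(P(z))-x(z)=-D\tau(z)N(z).$$
\end{lemm}

\begin{proof}
Apply \eqref{e.chain} to $v=N(z)=X(z)-x(z)Y(z)$. By \eqref{e.comm},
$$DP(z)N(z)=N(P(z))+\bigl(x(P(z))-x(z)+D\tau(z)N(z)\bigr)\,Y(P(z)).$$
The left side and $N(P(z))$ are tangent to $\Sigma$, while $Y$ is transverse to it.
\end{proof}

For a small closed round disc $D\subset\Sigma$ centered at $0$, define
$$\Phi\colon D\times[0,1]\to M,\qquad \Phi(z,s)=Y_{s\tau(z)}(z).$$
Its image $V$ is a compact neighborhood of $\gamma$. Since $\tau$ is the first return time, the only identifications made by $\Phi$ are $\Phi(z,1)=\Phi(P(z),0)$, for $z\in D\cap P^{-1}(D)$.

\begin{lemm}\label{l.line}
We have $\zero(X)\cap V=\gamma$. Moreover, every point of $L$ close to $0$ is a zero of $N$ and a fixed point of $P$.
\end{lemm}

\begin{proof}
On $\Sigma$ we have $X-cY=N+(x-c)Y$, which can vanish only at $(c,0)$. So any zero of $X-cY$ in $V$ is on the $Y$-orbit of a zero at $(c,0)$. For $c=0$ this is the first assertion, and it gives $\ind(X,V)\neq0$. By (I1), $X-cY$ then has a zero in $V$ for every small $c$, whence $N(c,0)=0$. By Lemma~\ref{l.identities}, $P(c,0)$ is a zero of $N$ with abscissa $c$, so it equals $(c,0)$.
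\end{proof}

Thus $DP(0)$ has the eigenvalue $1$ along $L$, and its other eigenvalue is positive because its determinant is. We shrink $\Sigma$ to a round disc in which $\zero(N)=L$, and then take $D$ so small that:
\begin{itemize}
\item $P$ fixes the points of $D\cap L$ and sends each half of $D\setminus L$ to the same side of $L$;
\item for $z\in D$, the matrix $DP(z)$ has no eigenvalue in $(-\infty,0]$.
\end{itemize}

\section{The index and the turning of the normal component}\label{s.turn}

Using the coordinates, regard $N$ as a continuous map $\Sigma\to\C$. Let $\theta$ be an argument of $N$ on $\Sigma\setminus L$, whose two components are convex.

\begin{prop}\label{p.turn}
The inequality $|\theta(P(z))-\theta(z)|>\pi$ holds throughout one of the two components of $D\setminus L$.
\end{prop}

\begin{proof}
For $z\in D\setminus L$, the vector $N(P(z))=DP(z)N(z)$ is not a negative multiple of $N(z)$. So $|\theta\circ P-\theta|$ never equals $\pi$. If the proposition fails, then by connectedness
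\begin{equation}\label{e.small}
|\theta\circ P-\theta|<\pi\quad\text{on all of }D\setminus L .
\end{equation}
We show that this implies $\ind(X,V)=0$, contrary to Lemma~\ref{l.line}.

The matrices $G(z,s)=(1-s)\Id+sDP(z)$, for $(z,s)\in D\times[0,1]$, are invertible. Fix a Riemannian metric. For $v\in\C=T_z\Sigma$, let $E(z,s)v$ be the orthogonal projection on $Y^\perp$ of
$$DY_{s\tau(z)}(z)\,G(z,s)^{-1}v .$$
By \eqref{e.chain}, $E(z,1)=E(P(z),0)$. Hence $E$ defines a continuous trivialization of the plane bundle $Y^\perp$ over $V$. Write $X=E\xi+mY$, with $\xi\colon V\to\C$ and $m\colon V\to\R$ continuous. By \eqref{e.comm} and Lemma~\ref{l.identities},
$$\xi(\Phi(z,s))=G(z,s)N(z)=(1-s)N(z)+sN(P(z)).$$

This vanishes exactly when $z\in L$. On $(D\setminus L)\times[0,1]$, let $\Theta$ be the argument of $\xi\circ\Phi$ with $\Theta(z,0)=\theta(z)$. Along a straight segment avoiding $0$ an argument varies by less than $\pi$. By \eqref{e.small}, the numbers $\Theta(z,1)$ and $\theta(P(z))$ therefore differ by less than $2\pi$. Being congruent modulo $2\pi$, they are equal. So $\Theta$ descends to an argument of $\xi$ on $\{\xi\ne0\}\subset V$.

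Now deform $\xi$ to $|\xi|$ through the functions $|\xi|e^{i(1-t)\Theta}$, $t\in[0,1]$, extended by $0$ where $\xi=0$, and keep $m$ fixed. This is a continuous deformation of $X$ which does not change its zeros. Then deform $|\xi|$ to $|\xi|+1$ through $|\xi|+t$, which removes all the zeros as soon as $t>0$. By (I1), $\ind(X,V)=0$.
\end{proof}

Changing $y$ to $-y$ if necessary, we assume that the component given by Proposition~\ref{p.turn} lies in $\{y>0\}$.

\section{Proof of Theorem~\ref{main}}\label{s.proof}

\subsection{The return map moves points almost vertically}

\begin{lemm}\label{l.vertical}
For $z$ close to $0$ with $y(z)>0$,
$$|x(P(z))-x(z)|<|y(P(z))-y(z)|.$$
\end{lemm}

\begin{proof}
As the coordinates are only $C^1$, the components of $N$ in them may not be differentiable. So let $n(z)\in\R^2$ be the components of $N(z)$ in a smooth chart of $\Sigma$ having the same derivative at $0$ as $(x,y)$. Then $n$ is a $C^1$ function of $z$ which vanishes on $L$, and $N(z)=A(z)n(z)$ with matrices $A(z)\to\Id$ as $z\to0$.

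The segment $[z,P(z)]$ lies in $\{y>0\}$. By Proposition~\ref{p.turn} it contains a point $w$ with $\theta(w)=\theta(z)\pm\pi$. The vectors $N(z)$ and $N(w)$ point in opposite directions, so for $z$ close to $0$,
\begin{equation}\label{e.opposite}
\langle n(z),n(w)\rangle<0 .
\end{equation}
Since $n(x,y)=y\bigl(\partial_yn(0)+o(1)\bigr)$, this forces $\partial_yn(0)=0$, and thus $Dn(0)=0$. Now \eqref{e.opposite} and the mean value inequality give
$$|n(z)|\le|n(z)-n(w)|=o\bigl(|P(z)-z|\bigr)\qquad\text{as }z\to0 .$$
By Lemma~\ref{l.identities}, $|x(P(z))-x(z)|=O(|n(z)|)=o(|P(z)-z|)$. This proves the lemma, since $P(z)\ne z$ by Proposition~\ref{p.turn}.
\end{proof}

\subsection{Dynamics of the return map}
By Lemma~\ref{l.vertical} and Proposition~\ref{p.turn}, the functions $y\circ P-y$ and $\theta\circ P-\theta$ each have a constant sign on a small upper half disc. Both of these statements also hold for $P^{-1}$, which also preserves $N$ and fixes the points of $L$ near $0$. Nothing else about $P$ will be used. So, replacing $P$ by $P^{-1}$ if necessary, there is $\eta=\pm1$ such that
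\begin{equation}\label{e.cone}
|x(P(z))-x(z)|<y(z)-y(P(z)),\qquad \eta\,\bigl(\theta(P(z))-\theta(z)\bigr)>\pi
\end{equation}
for all $z$ near $0$ with $y(z)>0$. Consider the rectangles
$$R=[-3a,3a]\times(0,a]\ \subset\ B=[-4a,4a]\times(0,a],$$
where $a>0$ is so small that $P^{\pm1}$ are defined near $\overline B$ and \eqref{e.cone} holds on $B\cup P^{-1}(B)$. Since $y\circ P^{-1}$ is $C^1$ and vanishes on $L$, there is $\Lambda>1$ with $y\circ P^{-1}\le\Lambda y$ on $B$.

The first two items below correspond to the stable sets of \cite[Section 6]{BS}.

\begin{lemm}\label{l.dyn}
\leavevmode
\begin{enumerate}
\item For $z\in R$, the points $P^k(z)$, $k\geq0$, stay in $B$ and converge to a point $(h(z),0)$, with $|h(z)-x(z)|\le a$.
\item The function $h$ is constant along every orbit segment of $N$ contained in $R$.
\item $|\theta(z)|\to\infty$ as $y(z)\to0$, uniformly for $z\in R$.
\end{enumerate}
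\end{lemm}

\begin{proof}
Follow the $P$-orbit of $z\in R$, forwards or backwards. By \eqref{e.cone}, up to its first exit from $B$ the height $y$ is monotone, and the sum of the horizontal displacements is at most the total vertical displacement. So the orbit can leave $B$ only by reaching a height greater than $a$. If it never leaves, its displacements are summable and it converges to a fixed point of $P$ in $\overline B$. This point is on $L$, as $B$ contains no fixed point.

(1) In forward time $y$ decreases, so the orbit stays in $B$ and converges to a point of $L$. The total vertical displacement is $y(z)\le a$.

(2) Let $\sigma\colon[0,T]\to R$ be an orbit segment of $N$. Each $P^k\circ\sigma$ is an orbit segment of $N$ in $B$, so
$$P^k(\sigma(T))-P^k(\sigma(0))=\int_0^TN\bigl(P^k(\sigma(t))\bigr)\,dt .$$
The integrand is bounded, and it tends to $0$ pointwise by (1), since $N$ vanishes on $L$. By dominated convergence, $h(\sigma(T))=h(\sigma(0))$.

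(3) In backward time $y$ increases, so the orbit cannot converge to $L$ and must leave $B$. Let $P^{-k}(z)$ be its last point before it first does so. Then $y(P^{-k-1}(z))>a$. Hence $\Lambda^{k+1}y(z)>a$, and $P^{-k}(z)$ belongs to the compact set $F=[-4a,4a]\times[a/\Lambda,a]$. By \eqref{e.cone},
$$|\theta(z)|\ \ge\ k\pi-\max_F|\theta|,$$
and $k\to\infty$ uniformly as $y(z)\to0$.
\end{proof}

\subsection{End of the proof: a trapped orbit of $N$}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{l.prep}, it suffices to derive a contradiction from our prepared counter example. Lemma~\ref{l.dyn}(3) lets us choose heights $a=b_0>b_1>b_2>0$ such that the segments $I_j=[-3a,3a]\times\{b_j\}$ satisfy
\begin{equation}\label{e.gap}
\min_{I_{j+1}}|\theta|>\max_{I_j}|\theta|+\pi,\qquad j=0,1 .
\end{equation}

Let $\sigma$ be the forward $N$-orbit of $(0,b_1)$. The field $N$ is $C^1$ in a smooth chart and has no zero in the half disc $\Sigma\cap\{y>0\}$. By the Poincar\'e--Bendixson theorem, $\sigma$ is injective and reaches the boundary of the rectangle $[-3a,3a]\times[b_2,b_0]$. Let $t_1$ be the first time it does so. By Lemma~\ref{l.dyn}(1) and (2),
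$$|x(\sigma(t_1))|\le|h(\sigma(t_1))|+a=|h(\sigma(0))|+a\le2a .$$
So $\sigma(t_1)$ is not on a vertical side, and lies on $I_0$ or $I_2$.

Let $t_0<t_1$ be the last time before $t_1$ at which $\sigma$ is on $I_1$. The arc $\sigma|_{[t_0,t_1]}$ stays between the horizontal lines through its end points, and $\theta\circ\sigma$ is an argument of its velocity. Lemma~\ref{l.hopf} gives
$$|\theta(\sigma(t_1))-\theta(\sigma(t_0))|\le\pi,$$
which contradicts \eqref{e.gap}.
\end{proof}

\end{document}
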